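\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\msD}{\mathscr{D}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Bb}{\mathbf{B}}
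\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\mbi}{\mathbf{i}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}

\title{Haar weights for totally positive quantum Borel groups:\\ a short proof in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q=e^{-\pi\ii\hbar}$ with $\hbar\neq0$ real. De Commer, Janssens and Malfait showed that, for $\mfg$ of classical type, the Borel part of $U_q(\mfg)$ integrates to a locally compact quantum group generated by positive operators. We give a short proof, which uses neither a pentagon equation nor the theory of modular unitaries. A single trace estimate replaces the type-by-type verification that the simple root operators generate a quantum torus. The proof also covers the exceptional Lie algebras.
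\end{abstract}

\maketitle

\section*{Introduction}

Our purpose is to give a short proof of the following result.

\begin{maintheorem}\label{TheoA}
Let $\mfg_\C$ be a complex simple Lie algebra with Borel subalgebra $\mfb_\C$ and simple roots $\alpha_i$, $i\in I$. For every $\hbar\in\R^\times$ there is a locally compact quantum group $(L_\hbar(B),\Delta)$, whose von Neumann algebra is generated by positive operators $\Eb_i,\Kb_i$ affiliated with it, and which has the following properties.
\begin{enumerate}
\item With $\boxplus$ the form sum, one has for all $i\in I$
\begin{equation}\label{EqCop}
\Delta(\Kb_i)=\Kb_i\otimes\Kb_i,\qquad \Delta(\Eb_i)=\Eb_i\otimes1\boxplus\Kb_i\otimes\Eb_i.
\end{equation}
\item Suppose that $q=e^{-\pi\ii\hbar}$ is not a root of unity. Then in some faithful normal representation of $L_\hbar(B)$, the operators $\Eb_i,\Kb_i$ have a common invariant dense domain $\msD$ on which they define a faithful representation of $U_q(\mfb_\C)$.
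\end{enumerate}
\end{maintheorem}

For $\mfg_\C$ of classical type, this is the main theorem of De Commer, Janssens and Malfait \cite{DCJM26}. To our knowledge the exceptional cases are new. Among them only $G_2$ needs additional work, which is confined to Appendix \ref{AppG2}.

\subsection*{Quantum Borel groups}

In rank one, $L_\hbar(B)$ is the positive quantum $ax+b$-group \cite{WZ02,Ip13}. Type $A$ was treated by De Commer, Schrader, Shapiro and Voigt \cite{DCSSV25}. In \cite{DCJM26}, the $\Eb_i$ are sums of generators of a quantum torus attached to a reduced word for the longest Weyl group element $w_0$, and the proof has three main steps. First, all reduced words are shown to give the same operators, which in type $B_2$ is deduced from a higher pentagon equation. Next, a unitary implementing the coproduct is shown to be modular, so that the method of \cite{VD01,Wor03}, as developed in \cite{DCSSV25}, gives an invariant weight on the quantum torus. Finally one checks, for each Dynkin type separately, that the $\Eb_i,\Kb_i$ generate the whole torus. This last property is called \emph{integrability}.

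\subsection*{Total positivity}

Our proof follows the commutative picture. The totally positive part of a maximal unipotent subgroup consists of the products $x_{i_1}(t_1)\cdots x_{i_N}(t_N)$ with all $t_a>0$ \cite{Lus94}. In these coordinates the Haar measure has the form $\prod_a t_a^{c_a}\,dt_a/t_a$ with all $c_a>0$. In a chart with $i_N=i$, right translation by $x_i(t)$ moves only $t_N$, so invariance is a question in one variable. Moreover, since the $c_a$ are positive, the set $\{\sum_at_a\leq r\}$ has finite measure. The function $\sum_at_a$ is the classical counterpart of $\boxplus_i\Eb_i$, and both observations survive quantization.

\subsection*{Novel results in this paper}

We list what is new and what is borrowed.
\begin{itemize}
\item Integrability is not needed. An invariant weight on the quantum torus only has to remain semi-finite on $L_\hbar(B)$, and the spectral projections of $\boxplus_i\Eb_i$ show that it does (Proposition \ref{PropFinite}). The estimate is a form of Berezin's coherent state method \cite{Bz72}, which was applied to sums of Weyl exponentials in \cite{LST16}.
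\item We write down the weight directly and check its invariance by a computation in one variable (Proposition \ref{PropInv}). The formula for the weight is the one derived, after the existence proof, in \cite[Section 8]{DCJM26}. The Fourier identity that we use is the one behind modularity in rank one \cite{WZ02}.
\item We perform the $B_2$ exchange by mutating in the order long, short, long, where \cite{DCJM26} uses the opposite order. The verification then takes two lines and no pentagon equation. That braid moves are composites of mutations is well known \cite{FG06,SW21}, as is their implementation by quantum dilogarithms \cite{Ip15,Ip18}.
\item The operators $\Eb_i,\Kb_i$, and the idea of obtaining the coproduct from the exchange of words, are taken from \cite{DCJM26}. The proof of Theorem \ref{TheoA}(2) is a known algebraic argument \cite{Jos95,Ber96}. No result of \cite{DCJM26} or \cite{DCSSV25} is assumed.
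\end{itemize}

\subsection*{Outline of the paper}

The \emph{first section} gives a concrete form of Theorem \ref{TheoA}, and the \emph{second section} collects the analytic tools. In the \emph{third section} we compare reduced words. The \emph{fourth section} constructs the coproduct, and the \emph{fifth section} the Haar weights. The \emph{sixth section} proves faithfulness, and the \emph{seventh section} is a brief outlook. \emph{Appendix} \ref{AppConj} proves the conjugation formula for the quantum exponential function, and \emph{Appendix} \ref{AppG2} treats $G_2$.

\subsection*{Preliminaries and conventions}

Hilbert spaces are separable, and $\omega_\eta=\langle\eta,\,\cdot\,\eta\rangle$. \emph{Positive operators} are self-adjoint and injective, and may be unbounded. A pair $(\Ab,\Bb)$ of positive operators is \emph{$h$-commuting} if $\Ab^{\ii t}\Bb\Ab^{-\ii t}=e^{2\pi ht}\Bb$ for all $t\in\R$. The positive operator $\Ab\star\Bb=\Bb\star\Ab$ is then defined by $(\Ab\star\Bb)^{\ii t}=e^{-\pi\ii ht^2}\Ab^{\ii t}\Bb^{\ii t}$.

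The quadratic form of $\Ab$ is $Q_\Ab(\eta)=\|\Ab^{1/2}\eta\|^2$, with domain $\msD(\Ab^{1/2})$. If $Q_\Ab+Q_\Bb$ is densely defined, it is the form of a positive operator $\Ab\boxplus\Bb$, which extends $\Ab+\Bb$. This operation is the addition in the extended positive part of a von Neumann algebra \cite[Section IX.4]{Tak03}. Hence it is commutative and associative, preserves affiliation, and commutes with normal unital $*$-homomorphisms and $*$-anti-homomorphisms. We also have
\begin{equation}\label{EqDistr}
\Cb\otimes(\Ab\boxplus\Bb)=\Cb\otimes\Ab\boxplus\Cb\otimes\Bb,\qquad \Cb\star(\Ab\boxplus\Bb)=\Cb\star\Ab\boxplus\Cb\star\Bb,
\end{equation}
the latter when $(\Cb,\Ab)$ and $(\Cb,\Bb)$ are $h$-commuting for the same $h\neq0$. For the first identity, diagonalize $\Cb$. For the second, note that $\Cb\star(-)$ is conjugation by the unitary $e^{\ii(\ln\Cb)^2/4\pi h}$.

We use the following facts on normal semi-finite faithful (nsf) weights \cite[Chapters VII and VIII]{Tak03}. They are countable sums of normal functionals, so they commute with integrals of positive functions. If $\Tr$ is an nsf trace and $\Zb$ an affiliated positive operator, then
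\[
\Tr(\Zb\,\cdot)=\sup_n\Tr(\Zb_n^{1/2}\cdot\Zb_n^{1/2}),\qquad \Zb_n=\min(\Zb,n),
\]
is an nsf weight with modular group $\Ad_{\Zb^{\ii t}}$. Finally, let $\psi$ be an nsf weight with GNS map $\Lambda$, modular conjugation $J$ and modular group $\sigma$. If $m\geq0$, $\psi(m)<\infty$ and $b$ is entire for $\sigma$, then
\begin{equation}\label{EqKMS}
\psi(b^*mb)=\|\sigma_{\ii/2}(b)^*J\Lambda(m^{1/2})\|^2.
\end{equation}

\section{Statement of the main theorem}

\begin{Def}[\cite{KV03}]
A \emph{locally compact quantum group} is a von Neumann algebra $M$ with a coassociative faithful normal unital $*$-homomorphism $\Delta\colon M\to M\vt M$, for which there are nsf weights $\varphi,\psi$ such that
\[
\varphi((\omega\otimes\id)\Delta(m))=\varphi(m),\qquad \psi((\id\otimes\omega)\Delta(m))=\psi(m)
\]
for all normal states $\omega$ and all $m\in M^+$ for which the right hand side is finite.
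\end{Def}

These identities then hold on all of $M^+$ \cite[Proposition 3.1]{KV03}.

Let $\mfh$ be the real span of the roots. We write $\langle\alpha_i,\alpha_i\rangle=2d_i$, normalized by $d_i=1$ for short roots, and let $r_i$ be the simple reflections. By a \emph{word} we always mean a reduced word $\mbi=(i_1,\ldots,i_N)$ for $w_0$. Define positive operators $\kb,\eb$ on $L^2(\R)$ by
\[
(\kb^{\ii t}\eta)(x)=e^{\ii tx}\eta(x),\qquad(\eb^{\ii t}\eta)(x)=\eta(x-\pi\hbar t).
\]
They are $\hbar/2$-commuting. Let $\kb_a,\eb_a$ be their copies in the $a$-th leg of $\Hsp=L^2(\R)^{\otimes N}$.

\begin{Def}
For a word $\mbi$, put
\[
\Xb_a=\Big(\prod_{b<a}\kb_b^{\langle\alpha_{i_a},\alpha_{i_b}\rangle}\Big)\eb_a,\qquad
\Kb_j=\prod_{b}\kb_b^{\langle\alpha_j,\alpha_{i_b}\rangle},\qquad
\Eb_j=\underset{i_a=j}{\boxplus}\Xb_a.
\]
We let $L_\hbar(B)\subseteq\Bc(\Hsp)$ be the von Neumann algebra generated by all $\Eb_j$ and $\Kb_j$.
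\end{Def}

Let $\msD\subseteq\Hsp$ be the span of the functions $e^{-x\cdot x+c\cdot x}$ with $c\in\C^N$. It is dense, and all powers of the $\kb_a,\eb_a$ map it to itself. In particular the form sums above exist.

\begin{Theorem}\label{TheoMain}
Let $\mbi$ be a word and $\hbar\in\R^\times$.
\begin{enumerate}
\item There is a coassociative faithful normal unital $*$-homomorphism $\Delta\colon L_\hbar(B)\to L_\hbar(B)\vt L_\hbar(B)$ satisfying \eqref{EqCop}.
\item The pair $(L_\hbar(B),\Delta)$ is a locally compact quantum group.
\item If $q$ is not a root of unity, the operators $\Eb_j,\Kb_j$ make $\msD$ a faithful $U_q(\mfb_\C)$-module.
\end{enumerate}
\end{Theorem}

This contains Theorem \ref{TheoA}. The three parts are proved in Sections \ref{SecCop}, \ref{SecHaar} and \ref{SecFaith}. Complex conjugation on $\Hsp$ carries the operators for $\hbar$ to those for $-\hbar$, and it transports coproducts and invariant weights. We therefore assume from now on that $\hbar>0$.

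\section{Quantum tori and the quantum exponential function}

\subsection{Quantum tori}

Let $V$ be a finite-dimensional real vector space with a skew-symmetric form $\epsilon$. The \emph{quantum torus} $L_\hbar(V)$ is the twisted group von Neumann algebra of $V$. It is generated by unitaries $w(v)$ with
\[
w(v)w(u)=e^{\pi\ii\hbar\epsilon(v,u)}w(v+u).
\]
Define positive operators $\qb(v)$ by $\qb(v)^{\ii t}=w(tv)$. Then $(\qb(v),\qb(u))$ is $\hbar\epsilon(v,u)$-commuting, and $\qb(v)\star\qb(u)=\qb(v+u)$. An injective linear map which preserves $\epsilon$ induces a normal embedding of quantum tori, and a linear bijection which changes the sign of $\epsilon$ induces a $*$-anti-isomorphism.

The dual space $V^*$ acts on $L_\hbar(V)$ by $\gamma_\xi(\qb(v))=e^{\xi(v)}\qb(v)$. There is a $\gamma$-invariant nsf trace $\Tr_V$ such that, in every normal representation,
\begin{equation}\label{EqAverage}
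\int_{V^*}\omega_\eta(\gamma_\xi(m))\,d\xi=\Tr_V(m)\|\eta\|^2,\qquad m\in L_\hbar(V)^+.
\end{equation}
Indeed, a Darboux basis and the Stone--von Neumann theorem identify $L_\hbar(V)$ with $L^\infty(\R^k)\vt\Bc(L^2(\R^l))$. Then \eqref{EqAverage} is the translation invariance of Lebesgue measure, combined with the orthogonality relations for the Schr\"odinger representation \cite[Chapter 1]{Fol89}.

For a word $\mbi$, let $\mfn=\mfn(\mbi)=\R^N$ with basis $v_1,\ldots,v_N$. Give $\mfb=\mfb(\mbi)=\mfn\oplus\mfh$ the skew-symmetric form which vanishes on $\mfh\times\mfh$ and satisfies
\begin{equation}\label{EqForm}
\epsilon(v_b,v_a)=\tfrac12\langle\alpha_{i_b},\alpha_{i_a}\rangle\quad(a<b),\qquad
\epsilon(\lambda,v_a)=\tfrac12\langle\lambda,\alpha_{i_a}\rangle\quad(\lambda\in\mfh).
\end{equation}
The algebra $\Bc(\Hsp)$ is the quantum torus on the $2N$ generators $\kb_a,\eb_a$. The exponent vectors of the $\Xb_a$ and $\Kb_j$ have the pairings \eqref{EqForm}. They are linearly independent, because every letter occurs in $\mbi$. We may thus identify
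\[
\Xb_a=\qb(v_a),\qquad\Kb_j=\qb(\alpha_j),\qquad L_\hbar(B)\subseteq L_\hbar(\mfb)\subseteq\Bc(\Hsp).
\]

\subsection{The quantum exponential function}

For $h>0$, the \emph{quantum exponential function} $F_h$ of \cite{Wor00} is given by $F_h(e^z)=f_h(z)$, where
\begin{equation}\label{EqDefF}
f_h(z)=\exp\Big(-\int_{\R+\ii0}\frac{e^{-\ii zy}}{4\sinh(\pi y)\sinh(\pi hy)}\frac{dy}{y}\Big),\qquad|\operatorname{Im}z|<\pi(1+h).
\end{equation}
It has modulus one for real $z$. In the notation of \cite[Section 6]{FKV01}, we have $f_{b^2}(2\pi bz)=1/e_b(z)$. We need two of its properties. The first is \cite[Proposition 1.14]{DCSSV25}, and a proof is included in Appendix \ref{AppConj}.

\begin{Lem}\label{LemConj}
If $(\Ab,\Bb)$ is $h$-commuting, then
\[
F_h(\Bb)\Ab F_h(\Bb)^*=\Ab\boxplus\Ab\star\Bb,\qquad F_h(\Ab)^*\Bb F_h(\Ab)=\Bb\boxplus\Ab\star\Bb.
\]
\end{Lem}

The second concerns Fourier transforms. For a bounded function $f$ on $\R$, let $\widehat f$ be the distribution with $f(u)=\int\widehat f(t)e^{\ii tu}dt$. By \cite[Section 6]{FKV01}, see also \cite[Lemma 3.7]{Ip13}, the transforms of $f_h$ and $\overline{f_h}$ are $e^{-\pi(1+h)t}D(t)$ and $e^{-\pi\ii ht^2}D(t)$, where $D(t)$ is a constant multiple of $1/f_h(\pi\ii(1+h)-2\pi h(t+\ii0))$. We only use that
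\begin{equation}\label{EqFourier}
e^{\pi(1+h)t}\,\widehat{f_h}(t)=e^{\pi\ii ht^2}\,\widehat{\overline{f_h}}(t)
\end{equation}
when paired with test functions in $C_c^\infty(\R)$.

\section{Exchange of words}\label{SecExch}

\begin{Theorem}\label{TheoExch}
For any two words $\mbi,\mbi'$ there is a $*$-isomorphism $\Phi\colon L_\hbar(\mfb(\mbi'))\to L_\hbar(\mfb(\mbi))$ which maps $L_\hbar(\mfn(\mbi'))$ onto $L_\hbar(\mfn(\mbi))$, and which satisfies $\Phi(\Kb_l)=\Kb_l$ and $\Phi(\Eb_l)=\Eb_l$ for all $l\in I$.
\end{Theorem}

\subsection{Reduction to rank two}

Write $[v,v',\ldots]=\qb(v)\boxplus\qb(v')\boxplus\cdots$, and let $\mu_d(s)$ be conjugation by $F_{d\hbar}(\qb(s))$. This automorphism fixes $[v]$ if $\epsilon(v,s)=0$. By Lemma \ref{LemConj}, it maps
\begin{equation}\label{EqMut}
[v]\mapsto[v,v+s]\quad\text{if }\epsilon(v,s)=d,\qquad\quad[v,v+s]\mapsto[v]\quad\text{if }\epsilon(v,s)=-d.
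\end{equation}

By Matsumoto's theorem, we may assume that $\mbi'$ arises from $\mbi$ by replacing a block $(i,j,i,\ldots)$ by $(j,i,j,\ldots)$, where the length $m$ of the block is the order of $r_ir_j$. By symmetry we may assume $d_i\geq d_j$. Renumber the positions so that those of the block are $1,\ldots,m$, and put $s_a=v_{a+2}-v_a$ for $1\leq a\leq m-2$. By \eqref{EqForm},
\begin{equation}\label{EqS}
\epsilon(v_a,s_a)=\epsilon(v_{a+2},s_a)=-d_{i_a},\qquad\epsilon(v_{a+1},s_a)=-\langle\alpha_i,\alpha_j\rangle=d_i,
\end{equation}
while $s_a$ pairs to zero with $\mfh$ and with every other $v_b$. Let $S$ be the span of the $s_a$. In each case we will give:
\begin{enumerate}
\item[(a)] a vector $v_*\in v_2+S$ in which $v_m$ has coefficient $1$, such that $\epsilon(v_a,v_*)=\frac12\langle\alpha_{i_a},\alpha_j\rangle$ for $1\leq a<m$;
\item[(b)] a product $\mu$ of maps $\mu_d(s)^{\pm1}$ with $s\in S$, such that
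\[
\mu[v_1,v_3,\ldots]=[v_1,v_3,\ldots],\qquad\mu[v_2,v_4,\ldots]=[v_*,v_2,v_4,\ldots],
\]
where the indices run up to $m$ on the left hand sides, and up to $m-1$ on the right hand sides.
\end{enumerate}

This suffices. Send the basis vectors of the block of $\mbi'$ to $v_*,v_1,\ldots,v_{m-1}$, and leave $\mfh$ and the other basis vectors alone. By (a), this is an isomorphism $\mfb(\mbi')\to\mfb(\mbi)$ preserving $\epsilon$. Let $\Psi$ be the induced $*$-isomorphism. The map $\mu$ preserves $L_\hbar(\mfn(\mbi))$, and it fixes the $\Kb_l$ and the $\Xb_a$ outside the block. So (b) gives $\mu(\Eb_l)=\Psi(\Eb_l)$ for all $l$, and we can take $\Phi=\mu^{-1}\circ\Psi$.

\subsection{The case $m=2$}

Take $v_*=v_2$ and $\mu=\id$.

\subsection{The case $m=3$}

Here $d_i=d_j=d$. Take $v_*=v_2+s_1$, so that $\epsilon(v_1,v_*)=-d/2$ and $\epsilon(v_2,v_*)=d$. By \eqref{EqMut} and \eqref{EqS}, the map $\mu=\mu_d(s_1)$ sends $[v_1,v_3]$ to $[v_1]$, and $[v_2]$ to $[v_*,v_2]$.

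\subsection{The case $m=4$}

Here $d_i=2$ and $d_j=1$. Take $v_*=v_4+s_1=v_2+s_1+s_2$, so that $\epsilon(v_a,v_*)=-1,1,-1$ for $a=1,2,3$. Note that $\epsilon(s_1,s_2)=2$, hence $\epsilon(v_2+s_1,s_2)=1$, and that $\epsilon(v_*,s_1)=0$. Applying $\mu_2(s_1)$, $\mu_1(s_2)$ and $\mu_2(s_1)^{-1}$ in turn gives
\begin{gather*}
[v_1,v_3]\mapsto[v_1]\mapsto[v_1]\mapsto[v_1,v_3],\\
[v_2,v_4]\mapsto[v_2,v_4,v_2+s_1]\mapsto[v_2,v_2+s_1,v_*]\mapsto[v_2,v_*].
\end{gather*}
So the composite of these three maps satisfies (b).

This proves Theorem \ref{TheoExch} outside type $G_2$. For $m=6$, see Appendix \ref{AppG2}.

\section{The coproduct}\label{SecCop}

In this section we prove Theorem \ref{TheoMain}(1). We first construct the quantum analogue of right translation by $x_i(t)$.

Fix $i\in I$, and choose a word $\mbi'$ ending in $i$. Let $\Xb_a'$ be the images of its generators under the map $\Phi$ of Theorem \ref{TheoExch}. They are affiliated with $L_\hbar(\mfn)$, and $\Eb_j=\boxplus_{i_a'=j}\Xb_a'$. Put
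\[
\Yb_i=\Kb_i\star(\Xb_N')^{-1},\qquad U_i=F_{d_i\hbar}(\Yb_i\otimes\eb).
\]
Let $(\beta^i_x)_{x\in\R}$ be the one-parameter subgroup of the dual action on $L_\hbar(\mfb)$ which is trivial on $L_\hbar(\mfn)$ and satisfies $\beta_x^i(\Kb_j)=e^{\langle\alpha_i,\alpha_j\rangle x}\Kb_j$. Write $\beta^i(m)\in L_\hbar(\mfb)\vt L^\infty(\R)$ for the function $x\mapsto\beta_x^i(m)$.

\begin{Lem}\label{LemDelta}
The faithful normal unital $*$-homomorphism
\[
\Delta_i\colon L_\hbar(\mfb)\to L_\hbar(\mfb)\vt\Bc(L^2(\R)),\qquad m\mapsto U_i^*\beta^i(m)U_i
\]
satisfies $\Delta_i(\Eb_j)=\Eb_j\otimes1$ for $j\neq i$, and
\[
\Delta_i(\Eb_i)=\Eb_i\otimes1\boxplus\Kb_i\otimes\eb,\qquad\Delta_i(\Kb_j)=\Kb_j\otimes\kb^{\langle\alpha_i,\alpha_j\rangle}\quad(j\in I).
\]
\end{Lem}

\begin{proof}
By \eqref{EqForm}, the operator $\Yb_i\otimes\eb$ commutes strongly with $\beta^i(\Kb_j)=\Kb_j\otimes\kb^{\langle\alpha_i,\alpha_j\rangle}$, and with $\beta^i(\Xb_a')=\Xb_a'\otimes1$ for $a<N$. The pair $(\Yb_i\otimes\eb,\Xb_N'\otimes1)$ is $d_i\hbar$-commuting, so Lemma \ref{LemConj} gives $\Delta_i(\Xb_N')=\Xb_N'\otimes1\boxplus\Kb_i\otimes\eb$. Now take form sums.
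\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoMain}(1)]
Define
\begin{equation}\label{EqDefDelta}
\Delta=(\Delta_{i_1}\otimes\id^{\otimes(N-1)})\circ\cdots\circ(\Delta_{i_{N-1}}\otimes\id)\circ\Delta_{i_N}\colon\ L_\hbar(\mfb)\to L_\hbar(\mfb)\vt\Bc(\Hsp).
\end{equation}
By Lemma \ref{LemDelta}, we have $\Delta(\Kb_j)=\Kb_j\otimes\Kb_j$, and $\Delta(\Eb_j)$ is the form sum of $\Eb_j\otimes1$ and the $\Kb_j\otimes\Xb_a$ with $i_a=j$. By \eqref{EqDistr}, this is \eqref{EqCop}. Hence $\Delta$ maps $L_\hbar(B)$ into $L_\hbar(B)\vt L_\hbar(B)$. Coassociativity holds on the generators, again by \eqref{EqDistr}, and therefore on $L_\hbar(B)$.
\end{proof}

\section{The Haar weights}\label{SecHaar}

In this section we prove Theorem \ref{TheoMain}(2). We define a weight on $L_\hbar(\mfb)$, show that it is invariant, and then show that it stays semi-finite on $L_\hbar(B)$.

\subsection{The weight}

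Define $\lambda_0\in\mfh$ by $\langle\lambda_0,\alpha_j\rangle=d_j+\hbar^{-1}$ for all $j\in I$. Define $\lambda_a\in\mfh$ and $c_a\in\R$ recursively by $\lambda_a=r_{i_a}\lambda_{a-1}=\lambda_{a-1}-c_a\alpha_{i_a}$, and put
\[
\theta=\sum_ac_av_a\in\mfn,\qquad\Zb=\qb(\theta).
\]

\begin{Lem}\label{LemCentral}
We have $c_a>0$ for all $a$, $\epsilon(\theta,\mfn)=0$, and $\hbar\epsilon(\alpha_j,\theta)=1+d_j\hbar$ for all $j$.
\end{Lem}

\begin{proof}
The number $d_{i_a}c_a$ is the inner product of $\lambda_0$ with the root $r_{i_1}\cdots r_{i_{a-1}}\alpha_{i_a}$, which is positive because $\mbi$ is reduced. Since $-w_0$ permutes the simple roots and preserves their lengths, $\lambda_N=-\lambda_0$. The sums below telescope, and we get
\begin{gather*}
2\epsilon(\theta,v_b)=\Big\langle\sum_{a>b}c_a\alpha_{i_a}-\sum_{a<b}c_a\alpha_{i_a},\alpha_{i_b}\Big\rangle=\langle\lambda_b+\lambda_{b-1},\alpha_{i_b}\rangle=0,\\
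2\epsilon(\alpha_j,\theta)=\langle\alpha_j,\lambda_0-\lambda_N\rangle=2(d_j+\hbar^{-1}).\qedhere
\end{gather*}
\end{proof}

Thus $\Zb$ is affiliated with the center of $L_\hbar(\mfn)$, so that $\tau=\Tr_\mfn(\Zb\,\cdot)$ is a \emph{trace} on $L_\hbar(\mfn)$. On $L_\hbar(\mfb)$ we consider the nsf weight
\[
\psi=\Tr_\mfb(\Zb\,\cdot).
\]
It is invariant under each $\beta_x^i$. Its modular group $\sigma$ is trivial on $L_\hbar(\mfn)$, and $\sigma_t(\Kb_j)=e^{-2\pi(1+d_j\hbar)t}\Kb_j$.

\subsection{Invariance}

\begin{Prop}\label{PropInv}
Let $m\in L_\hbar(\mfb)^+$ with $\psi(m)<\infty$. Then for all $i\in I$ and $\eta\in C_c^\infty(\R)$,
\[
\psi((\id\otimes\omega_\eta)\Delta_i(m))=\psi(m)\|\eta\|^2.
\]
\end{Prop}

\begin{proof}
Write $d=d_i$, $h=d\hbar$ and $\yb=\ln\Yb_i$. Then
\[
\beta_x^i(\yb)=\yb+2dx,\qquad\sigma_t(\yb)=\yb-2\pi(1+h)t.
\]
For $x\in\R$, put
\[
g_x(u)=\int\widehat{f_h}(t)\,e^{\ii t(u-2dx)}\,\eta(x-\pi\hbar t)\,\mathrm{d}t.
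\]
This is the convolution of the bounded function $f_h$ with a function whose Fourier transform lies in $C_c^\infty(\R)$. So $g_x$ is entire and bounded on horizontal strips. Hence $g_x(\yb)$ is entire for $\sigma$, with $\sigma_{\ii/2}(g_x(\yb))=g_x(\yb-\pi\ii(1+h))$.

For real $u$ we have $(F_h(e^u\eb)\eta)(x)=g_x(u+2dx)$. Diagonalizing $\yb$, we see that $U_i(\zeta\otimes\eta)$ is the function $x\mapsto\beta_x^i(g_x(\yb))\zeta$, for every $\zeta\in\Hsp$. Therefore
\[
(\id\otimes\omega_\eta)\Delta_i(m)=\int\beta_x^i\big(g_x(\yb)^*\,m\,g_x(\yb)\big)\,\mathrm{d}x.
\]
Let $\nu$ be the spectral measure of $\yb$ in the vector $J\Lambda(m^{1/2})$. It has total mass $\psi(m)$, and \eqref{EqKMS} gives
\begin{equation}\label{EqDouble}
\psi((\id\otimes\omega_\eta)\Delta_i(m))=\iint|g_x(u-\pi\ii(1+h))|^2\,\mathrm{d}x\,\mathrm{d}\nu(u).
\end{equation}
Put $\tilde\eta(x)=e^{\ii dx^2/\pi\hbar}\eta(x)$. By \eqref{EqFourier}, we have for real $u$
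\begin{align*}
g_x(u-\pi\ii(1+h))&=\int\widehat{\overline{f_h}}(t)\,e^{\ii tu}\,e^{\pi\ii ht^2-2\ii dxt}\,\eta(x-\pi\hbar t)\,\mathrm{d}t\\
&=e^{-\ii dx^2/\pi\hbar}\int\widehat{\overline{f_h}}(t)\,e^{\ii tu}\,\tilde\eta(x-\pi\hbar t)\,\mathrm{d}t
=e^{-\ii dx^2/\pi\hbar}\,\big(F_h(e^u\eb)^*\tilde\eta\big)(x).
\end{align*}
Since $F_h(e^u\eb)$ is unitary, the inner integral in \eqref{EqDouble} equals $\|\eta\|^2$ for every $u$.
\end{proof}

\begin{Cor}\label{CorInv}
For $m$ as above and every normal state $\omega$ on $\Bc(\Hsp)$, we have $\psi((\id\otimes\omega)\Delta(m))=\psi(m)$.
\end{Cor}

\begin{proof}
The function $Q(\eta)=\psi((\id\otimes\omega_\eta)\Delta(m))$ is a lower semi-continuous quadratic form on $\Hsp$ with values in $[0,\infty]$. If $\eta=\eta_1\otimes\cdots\otimes\eta_N$ with $\eta_a\in C_c^\infty(\R)$, then by \eqref{EqDefDelta} the map $(\id\otimes\omega_\eta)\Delta$ is the composite of the maps $(\id\otimes\omega_{\eta_a})\Delta_{i_a}$. So $Q(\eta)=\psi(m)\|\eta\|^2$ for such $\eta$. Polarizing in each leg extends this equality to their linear span, which is dense. Lower semi-continuity now shows that $Q$ is bounded, so the equality holds on all of $\Hsp$. Finally, $\omega$ is a sum of vector functionals.
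\end{proof}

\subsection{Semi-finiteness}

Let $p_r$ be the spectral projection of $\boxplus_j\Eb_j=\boxplus_a\Xb_a$ for the interval $[0,r]$. It lies in both $L_\hbar(B)$ and $L_\hbar(\mfn)$.

\begin{Prop}\label{PropFinite}
We have $\tau(p_r)<\infty$ for every $r>0$.
\end{Prop}

\begin{proof}
For $f\in L^1(\mfn)\cap L^2(\mfn)$, put $w(f)=\int f(v)w(v)\,dv$. Then $\Tr_\mfn(w(f)^*w(f))=(2\pi)^N\|f\|_2^2$, by \eqref{EqAverage} and Plancherel's theorem. Let $g=w(f)$ for $f(v)=e^{-v\cdot v}$. For $u\in\mfn$ and $t\in\R$ we have
\[
g\,\qb(u)^{\ii t}=\int e^{-(v-tu)\cdot(v-tu)+\pi\ii\hbar t\epsilon(v,u)}\,w(v)\,dv.
\]
Continuing analytically to $t=-\ii/2$, we see that $g\,\qb(u)^{1/2}$ extends to a bounded operator $g_u$ with $C_u:=\Tr_\mfn(g_u^*g_u)<\infty$. In particular $\tau(g^*g)\leq C_\theta<\infty$. Note that $C_0>0$.

Write $\xi_a=\xi(v_a)$ for $\xi\in\mfn^*$, and put
\[
y_T=\int_{\xi_1,\ldots,\xi_N\geq-T}\gamma_\xi(g^*g)\,d\xi\in L_\hbar(\mfn),
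\]
so that $0\leq y_T\leq C_0$ by \eqref{EqAverage}. Since $\tau\circ\gamma_\xi=e^{-\sum_ac_a\xi_a}\tau$ and all $c_a>0$, we have $\tau(y_T)<\infty$.

Let $\eta$ be a unit vector in the range of $p_r$, so that $\sum_a\|\Xb_a^{1/2}\eta\|^2\leq r$. We have $\gamma_\xi(g)\eta=e^{\xi_a/2}\gamma_\xi(g_{-v_a})\Xb_a^{1/2}\eta$ for each $a$. Using \eqref{EqAverage} twice, we find
\[
C_0-\omega_\eta(y_T)\leq\sum_a\int_{\xi_a<-T}\|\gamma_\xi(g)\eta\|^2\,d\xi\leq e^{-T}\sum_aC_{-v_a}\|\Xb_a^{1/2}\eta\|^2\leq re^{-T}\max_aC_{-v_a}.
\]
For large $T$ this gives $p_ry_Tp_r\geq\frac12C_0\,p_r$. As $\tau$ is a trace, $\frac12C_0\,\tau(p_r)\leq\tau(p_ry_Tp_r)\leq\tau(y_T)<\infty$.
\end{proof}

\begin{Cor}\label{CorSemi}
The restriction of $\psi$ to $L_\hbar(B)$ is semi-finite.
\end{Cor}

\begin{proof}
Let $p_r'\in L_\hbar(B)$ be the joint spectral projection of the $\ln\Kb_j$ for the cube $[-r,r]^I$. Its integral over the dual action of $\mfh^*$ is the scalar $(2r)^{|I|}$, and this action fixes $p_r$ and $\Zb$. Integrating first over $\mfh^*$ in \eqref{EqAverage} therefore gives
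\[
\psi(p_rp_r'p_r)=(2r)^{|I|}\tau(p_r)<\infty.
\]
So the left ideal $\{x\in L_\hbar(B)\mid\psi(x^*x)<\infty\}$ contains the contractions $p_r'p_r$, which tend strongly to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{TheoMain}(2)}

By Corollaries \ref{CorInv} and \ref{CorSemi}, $\psi$ restricts to a right invariant nsf weight on $L_\hbar(B)$. It remains to find a left invariant one.

The reverse $\mbi'=(i_N,\ldots,i_1)$ is again a reduced word for $w_0$. By \eqref{EqForm}, the bijection
\[
\mfb(\mbi)\to\mfb(\mbi'),\qquad\lambda\mapsto-\lambda\quad(\lambda\in\mfh),\qquad v_a\mapsto v_{N+1-a}-\alpha_{i_a}
\]
changes the sign of $\epsilon$. Compose the induced anti-isomorphism with the map $\Phi$ of Theorem \ref{TheoExch}. By \eqref{EqDistr}, the resulting $*$-anti-automorphism $R$ of $L_\hbar(\mfb)$ satisfies
\[
R(\Kb_j)=\Kb_j^{-1},\qquad R(\Eb_j)=\Kb_j^{-1}\star\Eb_j.
\]
So $R$ maps $L_\hbar(B)$ onto itself. Again by \eqref{EqDistr},
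\[
\Delta(R(\Eb_j))=R(\Eb_j)\otimes\Kb_j^{-1}\boxplus1\otimes R(\Eb_j)=(R\otimes R)\Delta^{\mathrm{op}}(\Eb_j).
\]
The maps $\Delta\circ R$ and $(R\otimes R)\circ\Delta^{\mathrm{op}}$ also agree on the $\Kb_j$, hence on $L_\hbar(B)$. It follows that $\varphi=\psi\circ R$ is a left invariant nsf weight on $L_\hbar(B)$.\qed

\begin{Rem}
The map $R$ is modelled on the one in \cite[Section 5.3]{DCJM26}, where the word is not reversed. The reversal is needed, because the substitution $v_a\mapsto v_a-\alpha_{i_a}$ by itself preserves $\epsilon(v_b,v_a)$.
\end{Rem}

\section{Faithfulness}\label{SecFaith}

We now prove Theorem \ref{TheoMain}(3). This is the injectivity of Feigin's homomorphism \cite{Jos95,Ber96}, and we give the argument to make clear that it applies whenever $q$ is not a root of unity. For such $q$, we use the following facts on the subalgebras $U^\pm\subseteq U_q(\mfg_\C)$ generated by the $E_j$, respectively the $F_j$ \cite[Chapters 5, 6 and 8]{Jan96}.
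\begin{itemize}
\item The Hopf pairing between the two Borel parts respects the gradings, satisfies $(yy',u)=(y\otimes y',\Delta(u))$, and is non-degenerate on $U^-_{-\nu}\times U^+_\nu$ for each degree $\nu$.
\item Let $V(\lambda)$ be the simple module with dominant highest weight $\lambda$ and highest weight vector $v_\lambda$. For fixed $\nu$ and sufficiently dominant $\lambda$, the map $y\mapsto yv_\lambda$ is injective on $U^-_{-\nu}$.
\end{itemize}

\begin{Lem}\label{LemSpan}
The monomials $F_{i_1}^{m_1}\cdots F_{i_N}^{m_N}$ span $U^-$.
\end{Lem}

\begin{proof}
Inside $V(\lambda)$, put $V_{N+1}=\C v_\lambda$ and $V_a=\C[F_{i_a}]V_{a+1}$. By descending induction, $V_a$ is a $U_q(\mfb_\C)$-submodule containing a vector of weight $r_{i_a}\cdots r_{i_N}\lambda$. Here the first assertion follows from the commutation relations, and the second from $\mathfrak{sl}_2$-theory, as $\mbi$ is reduced. So $V_1$ contains a lowest weight vector and equals $V(\lambda)$. Now take $\lambda$ sufficiently dominant.
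\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoMain}(3)]
On the span of the functions $e^{-x^2+cx}$ in $L^2(\R)$ we have $\kb\eb=q\eb\kb$. Hence $E_j\mapsto\delta_{ij}\eb$ and $K_j\mapsto\kb^{\langle\alpha_i,\alpha_j\rangle}$ define a representation $\pi_i$ of $U_q(\mfb_\C)$ on this span. In the tensor product $\pi$ of $\pi_{i_1},\ldots,\pi_{i_N}$, which acts on $\msD$, we have $\pi(K_j)=\Kb_j|_\msD$ and $\pi(E_j)=\sum_{i_a=j}\Xb_a|_\msD=\Eb_j|_\msD$.

The operator $\kb^r\eb^s$ sends $e^{-x^2}$ to a non-zero multiple of $e^{-x^2+(r-2\pi\ii\hbar s)x}$. It follows that the operators $\qb(v)$, $v\in\mfb$, are linearly independent on $\msD$. As $U_q(\mfb_\C)=\bigoplus_\nu U^+K_\nu$, it thus suffices to show that a homogeneous $u\in U^+$ with $\pi(u)=0$ vanishes.

For $m\in\Z_{\geq0}^N$, consider the component of the iterated coproduct of $u$ in multidegree $(m_1\alpha_{i_1},\ldots,m_N\alpha_{i_N})$. It has the form
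\[
c_m\bigotimes_aE_{i_a}^{m_a}K_{\nu_a},\qquad\nu_a=\sum_{b>a}m_b\alpha_{i_b},\quad c_m\in\C.
\]
It acts as $c_m$ times a non-zero multiple of $\qb(\sum_am_av_a)$, and the components in all other multidegrees act as zero. So every $c_m$ vanishes. Hence $u$ pairs to zero with all $F_{i_1}^{m_1}\cdots F_{i_N}^{m_N}$, and $u=0$ by Lemma \ref{LemSpan}.
\end{proof}

\section{Outlook}

Our argument does not decide whether $L_\hbar(B)=L_\hbar(\mfb)$. This equality is not part of Theorem \ref{TheoA}, but it is of independent interest, and it holds in the classical types by \cite[Section 7]{DCJM26}. Now that $L_\hbar(B)$ is known to be a locally compact quantum group in every type, one may hope to deduce the equality from duality theory.

\appendix

\section{Proof of Lemma \ref{LemConj}}\label{AppConj}

We prove a slightly more general statement. The case $k=1$ is Lemma \ref{LemConj}, and the case $k=2$ is only used for $G_2$. A linear combination of quadratic forms is taken on the intersection of the domains of all its terms, including terms whose coefficient happens to vanish.

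\begin{Lem}\label{LemConjGen}
Let $(\Ab,\Bb)$ be $kh$-commuting, where either $k=1$, or $k=2$ and $h<1$. Let $\sum_{l=0}^k\kappa_ly^l$ be the polynomial $1+y$, respectively $1+2\cos(\pi h)y+y^2$. Then
\[
Q_{F_h(\Bb)\Ab F_h(\Bb)^*}=\sum_l\kappa_l\,Q_{\Ab\star\Bb^l},\qquad Q_{F_h(\Ab)^*\Bb F_h(\Ab)}=\sum_l\kappa_l\,Q_{\Ab^l\star\Bb}.
\]
\end{Lem}

\begin{proof}
The second identity is the first one for the pair $(\overline\Bb,\overline\Ab)$ on the conjugate Hilbert space. For the first we use the relations \cite[(16)--(18)]{FKV01}, in which $c$ is a non-zero constant:
\begin{equation}\label{EqFunct}
f_h(z)f_h(-z)=c\,e^{-\ii z^2/4\pi h},\qquad f_h(z+\pi\ii h)=(1+e^z)f_h(z-\pi\ii h),\qquad\overline{f_h(z)}=1/f_h(\bar z).
\end{equation}
By the Stone--von Neumann theorem, we may assume that $\Bb=e^x$ and $(\Ab^{\ii t}\eta)(x)=\eta(x+2\pi kht)$ on a space of vector-valued $L^2$-functions. By the Paley--Wiener theorem, $\msD(\Ab^{1/2})$ is the Hardy space $H^2$ of the strip $-\pi kh<\operatorname{Im}z<0$, and $\Ab^{1/2}\eta$ is the boundary value of $\eta$ on the lower edge. Moreover $\Ab\star\Bb^l=G^{-l}\Ab G^l$, where $G(z)=e^{\ii z^2/4\pi kh}$.

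Since $kh<1+h$, formula \eqref{EqDefF} shows that $f_h^{\pm1}$ is holomorphic for $|\operatorname{Im}z|\leq\pi kh$, and bounded there for $\operatorname{Re}z\leq0$. By the first relation in \eqref{EqFunct}, $|f_h|^{-1}$ is thus comparable to $\max_{0\leq l\leq k}|G|^l$ on our strip. So $\eta/f_h\in H^2$ if and only if $G^l\eta\in H^2$ for all $0\leq l\leq k$, which is the equality of domains. On the lower edge $z=x-\pi\ii kh$ we have $|G|^2=e^x$, and the other two relations give
\[
|f_h(z)|^{-2}=\frac{f_h(x+\pi\ii kh)}{f_h(x-\pi\ii kh)}=\sum_l\kappa_l\,|G(z)|^{2l}.
\]
This is the equality of forms.
\end{proof}

\section{The exchange of words in type $G_2$}\label{AppG2}

We keep the notation of Section \ref{SecExch}, with $m=6$, $d_i=3$ and $d_j=1$.

\subsection{Reduction to $\hbar<1$}

By \eqref{EqDefF}, $F_h(y)=F_{1/h}(y^{1/h})$. If $(\Ab,\Bb)$ is $h$-commuting, Lemma \ref{LemConj} therefore shows that the unitary $F_h(\Ab^{-1}\star\Bb)$ conjugates $\Ab$ to $\Ab\boxplus\Bb$, and also $\Ab^{1/h}$ to $\Ab^{1/h}\boxplus\Bb^{1/h}$. Hence $(\Ab\boxplus\Bb)^{1/h}=\Ab^{1/h}\boxplus\Bb^{1/h}$. With $h_l=d_l\hbar$, this gives
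\[
\Eb_l^{1/h_l}=\underset{i_a=l}{\boxplus}\Xb_a^{1/h_l}.
\]
The operators $\Xb_a^{1/h_{i_a}}$ and $\Kb_l^{1/h_l}$ are the standard generators of the quantum torus at the parameter $1/(3\hbar)$, with the letters $i$ and $j$ interchanged. So Theorem \ref{TheoExch} holds at $\hbar$ if it holds at $1/(3\hbar)$, and we may assume $\hbar<1$.

\subsection{The case $m=6$}

Take $v_*=v_6+s_1+s_2+s_3$. By \eqref{EqForm} and \eqref{EqS}, $\epsilon(v_a,v_*)$ equals $-3/2$ for $a=1,3,5$ and $1$ for $a=2,4$. So (a) holds. Put
\[
\nu_1=\mu_3(s_1),\quad\nu_2=\mu_3(s_1+s_3),\quad\nu_3=\mu_1(s_2),\quad\nu_4=\mu_1(s_2+s_4),\quad\nu_5=\mu_3(s_3),\quad\nu_6=\mu_1(s_4).
\]
We claim that $\mu=(\nu_5\nu_3\nu_2\nu_1)^{-1}\nu_6\nu_5\nu_4\nu_3\nu_2\nu_1$ satisfies (b). First, $\nu_2\nu_1$ maps $[v_1,v_3,v_5]$ to $[v_1]$, which is fixed by $\nu_3,\ldots,\nu_6$. So $\mu$ fixes $[v_1,v_3,v_5]$.

For the other sum, let the monomial $y^n=y_1^{n_1}\cdots y_4^{n_4}$ stand for the quadratic form of $\qb(v)$, where $v=v_2+\sum_an_as_a$. By \eqref{EqS},
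\begin{align*}
\epsilon(v,s_1)&=3(1-n_2+n_3),&\epsilon(v,s_2)&=-1+3n_1-3n_3+n_4,\\
\epsilon(v,s_3)&=3(-n_1+n_2-n_4),&\epsilon(v,s_4)&=-n_2+3n_3.
\end{align*}
Put $\kappa=2\cos(\pi\hbar)$ and $P(y)=1+\kappa y+y^2$. For $s=\sum_ak_as_a$, Lemma \ref{LemConjGen} adds two rules to \eqref{EqMut}: the map $\mu_1(s)$ sends $y^n$ to $y^nP(y^k)$ if $\epsilon(v,s)=2$, and $y^nP(y^k)$ to $y^n$ if $\epsilon(v,s)=-2$. Starting from the form $1+y_2+y_2y_4$ of $[v_2,v_4,v_6]$, we obtain successively
\begin{align*}
\nu_1:&\quad1+y_1+y_2+y_2y_4,\\
\nu_2:&\quad(1+y_2)(1+y_1y_3)+y_1+y_2y_4,\\
\nu_3:&\quad1+y_1y_3+y_1P(y_2)+y_2y_4,\\
\nu_4:&\quad1+y_1(1+y_3)P(y_2y_4)+\kappa y_1y_2(1+y_2y_4)+y_1y_2^2,\\
\nu_5:&\quad1+y_1P(y_2y_4)+\kappa y_1y_2(1+y_2y_4)+y_1y_2^2(1+y_3)\\
&\qquad=1+y_1+\kappa y_1y_2(1+y_4)+y_1y_2^2P(y_4)+y_1y_2^2y_3,\\
\nu_6:&\quad1+y_1P(y_2)+y_1y_2^2y_3(1+y_4).
\end{align*}
The form of $[v_*,v_2,v_4]$ is $1+y_2+y_*$, where $y_*=y_1y_2^2y_3y_4$ is fixed by $\nu_1,\nu_2,\nu_3$ and $\nu_5$. As in the first three lines, $\nu_3\nu_2\nu_1$ sends this form to $1+y_1y_3+y_1P(y_2)+y_*$. Then $\nu_5$ sends it to $1+y_1P(y_2)+y_1y_2^2y_3+y_*$, which is the last line above. Hence $\mu[v_2,v_4,v_6]=[v_*,v_2,v_4]$, and the proof of Theorem \ref{TheoExch} is complete.

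\end{document}
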